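\documentclass{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\dE}{\mathbb{E}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\dT}{\mathbb{T}}
\newcommand{\dG}{\mathbb{G}}
\newcommand{\tE}{\widetilde{\mathbb{E}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\nE}{\overline{\mathcal{E}}}
\newcommand{\oS}{\overline{S}}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\vt}{\vartheta}
\newcommand{\veps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\sT}{\sum_{k\in\dT^*_{n-1}}}

\title{Random coefficients bifurcating autoregressive processes without stability: a sharp threshold for estimation and the optimal rates}
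\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study asymmetric bifurcating autoregressive processes with random coefficients, observed on a Galton--Watson tree, with no stability assumption. The slopes and their covariances can always be estimated at the square root of the sample size. For the intercepts and the additive noise there is a phase transition, governed by an explicit number $\Lambda$ built from the negative moments of the random slope. The region $\Lambda>1$ contains the stable case, the critical case and part of the explosive case. There the optimal rate is $(\Lambda^n n^{-\alpha})^{1/2}$, with $\alpha=0$, $1/2$ and $3/2$ respectively. If $\Lambda\le1$, no consistent estimator exists, even from the whole infinite tree. One weighted least-squares estimator attains all these rates, and its Wald statistics require no knowledge of the rate.
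\end{abstract}

\section{Introduction}

Bifurcating autoregressive (BAR) processes go back to Cowan and Staudte \cite{CS}, who used them to measure how much of a trait a cell inherits from its mother. Guyon \cite{Guy} gave the two daughters different coefficients in order to detect cellular ageing. A martingale treatment is given in \cite{BSG}, and Delmas and Marsalle \cite{DM} accounted for missing cells by means of a Galton--Watson tree.

Random coefficients (R-BAR processes) were proposed by Bui and Huggins \cite{BH}, who observe many small trees. Estimation from one growing tree was studied by Blandin \cite{Bla} and by de Saporta, G\'egout-Petit and Marsalle \cite{SGM}. Both papers assume that the random slope $B$ contracts in a moment sense. The central limit theorems of \cite{SGM} require $\dE B^{16}<1$ for the regression coefficients and $\dE B^{32}<1$ for the covariances. This is a real restriction: a Gaussian slope with the variance $0.2431$ that \cite{SGM} estimates from \emph{E. coli} data has $\dE B^{16}>24$. The question behind this literature is which features of inheritance can be learnt from one lineage tree, and how fast. To our knowledge it is open for R-BAR processes outside the stable region.

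For time series, the behaviour outside the stable region is well understood. When the Lyapunov exponent $\gamma=\dE\log|B|$ is positive, the mean and variance of the slope can still be estimated at the usual rate, while quasi-likelihood estimation of the additive variance fails; see Berkes, Horv\'ath and Ling \cite{BHL} and Aue and Horv\'ath \cite{AH}. The same happens to the intercept of an explosive GARCH model \cite{FZ}. The reason is that only small values of the process carry information on its additive part, and small values stop occurring.

We show that trees behave differently. The typical lineage may explode while exponentially many cells stay small. Let $m>1$ be the mean number of observed daughters, and set
\[
\Lambda=m\,\min_{t\ge0}\dE|B|^{-t}.
\]
For noise with a regular positive density and four moments, we obtain the following orders for the estimation error after $n$ generations.
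\begin{center}
\begin{tabular}{|l|c|c|}
\hline
Regime & Slopes and their covariances & Intercepts and additive noise\\
\hline
$\gamma<0$ & $m^{-n/2}$ & $m^{-n/2}$\\
$\gamma=0$ & $m^{-n/2}$ & $m^{-n/2}\,n^{1/4}$\\
$\gamma>0$, $\Lambda>1$ & $m^{-n/2}$ & $\Lambda^{-n/2}\,n^{3/4}$\\
$\Lambda\le1$ & $m^{-n/2}$ & no consistent estimator\\
\hline
\end{tabular}
\end{center}
All the rates are attained by one closed-form estimator with a mixed normal limit. None can be improved, already for Gaussian noise. In the last line, a change of the additive noise leads to an equivalent law for the infinite tree.

The proofs rest on a law of large numbers for the small cells. When $\gamma\ge0$ the induced Markov chain has no invariant probability, so neither the ergodic theorems of \cite{Guy,DM,SGM} nor the general Kesten--Stigum theorem of \cite{BBC} applies. We compute the return probabilities of this chain from a random walk kept below a barrier. That technique comes from branching processes in random environment \cite{Koz,ABKV} and random walks on the affine group \cite{LP}. We then use a second moment argument of the kind developed by Jonckheere and Saglietti \cite{JS}; see \cite{LS} for the analogous law for branching Brownian motion with absorption. The link between local survival and a spectral radius is classical for countable chains \cite{GM}. The weights in our estimator are those of Schick \cite{Sch} and Blandin \cite{Bla}.

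Section~\ref{sec:model} gives the model and the assumptions, and Section~\ref{sec:est} the estimators and the main results. Section~\ref{sec:lln} proves the law of large numbers. Section~\ref{sec:mart} treats the martingales involved, and Section~\ref{sec:clt} derives asymptotic normality. Section~\ref{sec:opt} contains the lower bounds, and Section~\ref{sec:ex} an example.

\section{Model}\label{sec:model}

We keep the model of \cite{SGM}. The ancestor has label $1$, and the daughters of cell $k$ are $2k$ and $2k+1$. Write $\dG_n=\{2^n,\dots,2^{n+1}-1\}$ and $\dT_n=\dG_0\cup\dots\cup\dG_n$. The traits satisfy
\begin{equation}\label{model}
X_{2k}=(b+\eta_{2k})X_k+a+\veps_{2k},\qquad X_{2k+1}=(d+\eta_{2k+1})X_k+c+\veps_{2k+1}.
\end{equation}
Put $N_k=(\veps_{2k},\eta_{2k},\veps_{2k+1},\eta_{2k+1})$. Cell $k$ is observed if $\delta_k=1$, where $\delta_1=1$ and $\delta_{2k+i}=\delta_k\xi_k^i$. The pair $\xi_k=(\xi_k^0,\xi_k^1)$ equals $(1,1)$, $(1,0)$ and $(0,1)$ with probabilities $p_{01}$, $p_0$ and $p_1$, and equals $(0,0)$ otherwise. The observed parts of $\dG_n$, of $\dT_n$ and of the whole tree are $\dG_n^*$, $\dT_n^*$ and $\dT^*$. We assume the following.
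\begin{description}
\item[(H.1)] The $N_k$ are i.i.d., the $\xi_k$ are i.i.d., and these two sequences and $X_1$ are independent. The law of $X_1$ is arbitrary.
\item[(H.2)] $N_1$ is centred and $\dE|N_1|^4<\infty$. Moreover $\dE\veps_2^2=\dE\veps_3^2=\sigma_\veps^2$ and $\dE\eta_2^2=\dE\eta_3^2=\sigma_\eta^2$. We write $\rho_\veps=\dE\veps_2\veps_3$, $\rho_\eta=\dE\eta_2\eta_3$, $\rho_{ij}=\dE\veps_{2+i}\eta_{2+j}$ and $\rho=(\rho_{01}+\rho_{10})/2$.
\item[(H.3)] $N_1$ has a continuous, everywhere positive density. For some $C$ and $i=2,3$, the conditional densities of $\veps_i$ given $\eta_i$ and of $\eta_i$ given $\veps_i$ are bounded by $C$, and $\dE[|\veps_i|\mid\eta_i]\le C(1+|\eta_i|)$.
\item[(H.4)] $m=2p_{01}+p_0+p_1>1$.
\end{description}
Assumption (H.3) holds for nondegenerate Gaussian and Student vectors, and for independent coordinates with bounded, continuous, positive densities. There is no condition on $a,b,c,d$ or on the size of the noise.

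Let $\nE$ be the non-extinction event and $\dP_{\nE}=\dP(\cdot\mid\nE)$. Recall that $|\dG_n^*|/m^n\to W$ and $|\dT^*_{n-1}|/m^n\to W/(m-1)$ a.s., with $W>0$ a.s.\ on $\nE$. We use the filtrations $\mathcal G_k=\sigma(X_1,(\xi_j,N_j)_{j\le k})$ and $\cF_n=\mathcal G_{2^n-1}$. The letter $C$ denotes positive constants that may change from line to line and never depend on $n$ or on the starting point.

Let $(A,B)$ have the law of $(a+\veps_2,b+\eta_2)$ with probability $(p_{01}+p_0)/m$, and that of $(c+\veps_3,d+\eta_3)$ otherwise. Set
\[
\gamma=\dE\log|B|,\qquad \varphi(t)=\dE|B|^{-t}.
\]
The density of $B$ is bounded, and bounded below near $0$. So $\varphi$ is finite and strictly convex on $[0,1)$, tends to infinity at $1$, and is infinite beyond. Also $\varphi'(0)=-\gamma$. Its minimum on $[0,\infty)$ is therefore attained at a unique $s\in[0,1)$, with $s>0$ if and only if $\gamma>0$. Define
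\[
\lambda=\varphi(s),\qquad \Lambda=m\lambda,\qquad
\alpha=\begin{cases}0&\text{if }\gamma<0,\\ 1/2&\text{if }\gamma=0,\\ 3/2&\text{if }\gamma>0,\end{cases}
\qquad u_n=\frac{\Lambda^n}{(n+1)^{\alpha}}.
\]
Note that $\Lambda=m$ when $\gamma\le0$.

\section{Estimation}\label{sec:est}

\subsection{Estimators}

We split the parameter $\vt=(\vt^+,\vt^\times)\in\dR^{11}$ into its additive and multiplicative parts,
\[
\vt^+=(a,c,\sigma_\veps^2,\rho_{00},\rho_{11},\rho_\veps,\rho),\qquad \vt^\times=(b,d,\sigma_\eta^2,\rho_\eta).
\]
The superscripts $+$ and $\times$ also denote the corresponding blocks of vectors and matrices. Let $\omega(x)=1/(1+|x|)$ and $\langle x\rangle=(1+x^2)^{1/2}$. Define the $5\times11$ matrix $\Phi(x)$ by
\[
\Phi(x)\vt=\Big(\frac{a+bx}{\langle x\rangle},\ \frac{c+dx}{\langle x\rangle},\
\frac{\sigma_\veps^2+2\rho_{00}x+\sigma_\eta^2x^2}{\langle x\rangle^2},\
\frac{\sigma_\veps^2+2\rho_{11}x+\sigma_\eta^2x^2}{\langle x\rangle^2},\
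\frac{\rho_\veps+2\rho x+\rho_\eta x^2}{\langle x\rangle^2}\Big)^t.
\]
This vector lists the mean and covariance of $(X_{2k},X_{2k+1})/\langle x\rangle$ given $X_k=x$. The matrix $\Phi$ is bounded, and its additive columns are $O(\omega(x))$. Write $\Phi_k=\Phi(X_k)$ and $\bs E_k=\mathrm{diag}(\xi_k^0,\xi_k^1,\xi_k^0,\xi_k^1,\xi_k^0\xi_k^1)$, and put
\[
e_k^i=\frac{\veps_{2k+i}+\eta_{2k+i}X_k}{\langle X_k\rangle},\qquad
\bs y_k=\bs E_k\Big(\frac{X_{2k}}{\langle X_k\rangle},\frac{X_{2k+1}}{\langle X_k\rangle},(e_k^0)^2,(e_k^1)^2,e_k^0e_k^1\Big)^t.
\]
Then $\bs R_k=\bs y_k-\bs E_k\Phi_k\vt$ is centred given $\mathcal G_{k-1}$ and $\xi_k$.

First estimate $(a,b,c,d)$ by minimizing
\[
\sT\frac{\xi_k^0(X_{2k}-a-bX_k)^2+\xi_k^1(X_{2k+1}-c-dX_k)^2}{1+X_k^2}.
\]
Let $\wh{\bs y}_k$ be $\bs y_k$ with the $e_k^i$ replaced by the fitted residuals divided by $\langle X_k\rangle$. Set
\[
\bs S_n=\sT\Phi_k^t\bs E_k\Phi_k,\qquad \wh\vt_n=\bs S_n^{-1}\sT\Phi_k^t\wh{\bs y}_k .
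\]
The matrix $\bs S_n$ does not couple $(a,b,c,d)$ with the seven covariances, so $\wh\vt_n$ contains the first-step estimator. With $\wh{\bs R}_k=\wh{\bs y}_k-\bs E_k\Phi_k\wh\vt_n$, the sandwich variance estimator is
\[
\wh{\bs V}_n=\bs S_n^{-1}\Big(\sT\Phi_k^t\wh{\bs R}_k\wh{\bs R}_k^t\Phi_k\Big)\bs S_n^{-1}.
\]
These quantities are defined arbitrarily when a matrix to be inverted is singular.

\subsection{Main results}

The first result counts the cells that carry information on $\vt^+$. Write $Z_n(f)=\sum_{k\in\dG_n^*}f(X_k)$, and let $\cL$ be the space of Lipschitz functions $f$ such that $f/\omega$ is bounded.

\begin{Theorem}\label{th:lln}
Assume \emph{(H.1--4)}.
\begin{itemize}
\item[(i)] If $\Lambda>1$, then for every $f\in\cL$ the ratio $Z_n(f)/u_n$ converges in $L^2$ to a limit $\cZ(f)$. Moreover $\cZ(\omega)>0$ a.s.\ on $\nE$.
\item[(ii)] If $\Lambda\le1$, then $\dE\sum_{k\in\dT^*}\omega(X_k)<\infty$.
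\end{itemize}
\end{Theorem}

Let $v_n=\max(u_n,1)$ and $\bs D_n=\mathrm{diag}(v_n^{1/2}\bs I_7,\ m^{n/2}\bs I_4)$. Below, $\zeta$ is a standard normal vector independent of everything else.

\begin{Theorem}\label{th:clt}
Assume \emph{(H.1--4)}. The following holds under $\dP_{\nE}$.
\begin{itemize}
\item[(i)] If $\Lambda>1$, then $\bs D_n\wh{\bs V}_n\bs D_n$ converges in probability to an a.s.\ positive definite random matrix $\bs V$, and jointly
\[
\bs D_n(\wh\vt_n-\vt)\xrightarrow{\ \mathrm{law}\ }\bs V^{1/2}\zeta .
\]
\item[(ii)] Whatever the value of $\Lambda$, the same is true for $m^n\wh{\bs V}_n^{\times\times}$ and $m^{n/2}(\wh\vt_n^\times-\vt^\times)$.
\item[(iii)] Let $\bs L$ be a $q\times11$ matrix of rank $q$, whose additive columns vanish if $\Lambda\le1$. Then
\[
(\wh\vt_n-\vt)^t\bs L^t(\bs L\wh{\bs V}_n\bs L^t)^{-1}\bs L(\wh\vt_n-\vt)\xrightarrow{\ \mathrm{law}\ }\chi^2_q .
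\]
\end{itemize}
\end{Theorem}

Thus the Wald test of $b=d$ has its nominal asymptotic level at every parameter value. So does the test of $(a,b)=(c,d)$ whenever $\Lambda>1$.

For the converse, write $\bs A=(a+\veps_2,c+\veps_3)$ and $\bs B=(b+\eta_2,d+\eta_3)$. We add a Fisher information condition, which Gaussian and Student vectors satisfy.
\begin{description}
\item[(H.5)] The density $p(y,z)$ of $(\bs A,\bs B)$ is $C^1$, and $\int|y|^2|\nabla_zp|^2p^{-1}\,dy\,dz<\infty$.
\end{description}

\begin{Theorem}\label{th:equiv}
Consider two models satisfying \emph{(H.1--5)}, with the same laws for $X_1$, for $\xi_1$ and for $\bs B$. If $\Lambda\le1$, the two laws of the infinite observed tree $(\dT^*,(X_k)_{k\in\dT^*})$ are mutually absolutely continuous.
\end{Theorem}

In particular, no sequence of estimators can converge in probability on $\nE$ to different constants under the two models. For Gaussian noise, each coordinate of $\vt^+$ is therefore \emph{consistently estimable if and only if $\Lambda>1$}.

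Finally, the rates are optimal. For nondegenerate Gaussian noise, the law of the data given $X_1$ depends only on $\vt$, which ranges over an open set. Let $\ell_n$ be the log-likelihood, given $X_1$, of the observations up to generation $n$. Let
\[
\widetilde\vt_n=\wh\vt_n-\nabla^2\ell_n(\wh\vt_n)^{-1}\nabla\ell_n(\wh\vt_n)
\]
be the result of one Newton step.

\begin{Theorem}\label{th:lamn}
Assume \emph{(H.1--4)} with Gaussian noise, and let $\Lambda>1$. Under $\dP_{\nE}$ there is an a.s.\ positive definite random matrix $\bs J$ such that $\Delta_n=\bs D_n^{-1}\nabla\ell_n(\vt)$ converges stably to $\bs J^{1/2}\zeta$ and, uniformly for $\bs h$ in bounded sets,
\begin{equation}\label{lamn}
\ell_n(\vt+\bs D_n^{-1}\bs h)-\ell_n(\vt)=\bs h^t\Delta_n-\tfrac12\bs h^t\bs J\bs h+o_P(1).
\end{equation}
Moreover $\bs D_n(\widetilde\vt_n-\vt)=\bs J^{-1}\Delta_n+o_P(1)$. If $\Lambda\le1$, the convergence of $\Delta_n$ and \eqref{lamn} hold for the multiplicative coordinates, with $\vt^+$ held fixed.
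\end{Theorem}

This is local asymptotic mixed normality, and $\widetilde\vt_n$ is efficient in the sense of \cite{Jeg}. By Le Cam's first lemma, the laws at $\vt$ and at $\vt+\bs D_n^{-1}\bs h$ are contiguous. Hence no estimator can improve any rate of the table under both of these sequences.

\section{The induced Markov chain and laws of large numbers}\label{sec:lln}

\subsection{The induced chain}

Let $Q(x,\cdot)$ be the law of $A+Bx$. Induction on $n$ gives $\dE_xZ_n(f)=m^nQ^nf(x)$. The density $q(x,y)$ of $Q(x,\cdot)$ satisfies
\begin{equation}\label{dens}
q(x,y)\le C\omega(x)\quad\text{for all }y,\qquad q(x,y)\ge C^{-1}\omega(x)\quad\text{for }|y|\le1 .
\end{equation}
Indeed, if $p_{AB}$ is the density of $(A,B)$, then
\[
q(x,y)=\int p_{AB}(y-zx,z)\,dz=\frac1{|x|}\int p_{AB}\Big(z,\frac{y-z}x\Big)\,dz.
\]
Use the first formula for $|x|\le1$ and the second for $|x|>1$. The upper bounds follow from the bounded conditional densities, and the lower bounds from restricting to $|z|\le1$.

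Let $(A_j,B_j)_{j\ge1}$ be i.i.d.\ copies of $(A,B)$. Put $\Pi_j=B_1\cdots B_j$ with $\Pi_0=1$, $S_j=\log|\Pi_j|$ and $\oS_n=\max_{0\le j\le n}S_j$. Reversing the order of the steps shows that $Q^n(x,\cdot)$ is the law of
\[
Y_n(x)=\sum_{j=1}^n\Pi_{j-1}A_j+\Pi_nx .
\]
When $\gamma\ge0$, let $\tE$ be the expectation under which the law of each pair is weighted by $|B_j|^{-s}/\lambda$. Then
\[
\dE F=\lambda^n\tE[e^{sS_n}F]
\]
for any functional $F$ of the first $n$ pairs. Since $\varphi'(s)=0$, the walk $(S_n)$ is centred under $\tE$. Its steps have a density and finite variance.

\subsection{Random walk estimates}

We use two classical facts; see \cite{Koz} for the first and \cite[Proposition~2.1]{ABKV} for the second. Consider a centred walk whose steps have a density and finite variance, and let $h\ge0$.
\begin{description}
\item[(R.1)] $n^{1/2}\dP(\oS_n\le h)$ has a positive finite limit.
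\item[(R.2)] There is a nonzero absolutely continuous measure $\pi_h$ on $(-\infty,h]$ such that, for every $\beta>0$,
\[
n^{3/2}\dE[e^{\beta S_n};\oS_n\le h]\longrightarrow\int e^{\beta z}\pi_h(dz)<\infty.
\]
\end{description}
By the continuity theorem for Laplace transforms, (R.2) remains true with $e^{\beta z}$ replaced by any a.e.\ continuous function that is $O(e^{\beta z})$.

\begin{Lemma}\label{lem:rw}
Let $\gamma\ge0$, $\beta>0$, $\beta'\in\{s/2,s\}$ and $h\ge0$. For $y\le h$ and $0\le j\le n$,
\begin{align}
\tE\big[e^{-\beta\oS_n-\beta'(\oS_n-S_n)}\big]&\le C(n+1)^{-\alpha},\label{rw1}\\
\tE\big[e^{s(y+S_n)};\,y+\oS_n\le h\big]&\le C_h\,e^{-\beta y}(n+1)^{-\alpha},\label{rw2}\\
\tE\big[e^{S_j+sS_n};\,\oS_n\le h\big]&\le C_h\,(j+1)^{-3/2}(n-j+1)^{-\alpha}.\label{rw3}
\end{align}
\end{Lemma}

\begin{proof}
Split the path at the time $j$ of its maximum, and reverse the first piece. The left side of \eqref{rw1} is at most
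\[
\sum_{j=0}^n\tE\big[e^{-\beta S_j};\min_{i\le j}S_i\ge0\big]\ \tE\big[e^{\beta'S_{n-j}};\oS_{n-j}\le0\big].
\]
The first factor is at most $C(j+1)^{-3/2}$, by (R.2) applied to $-S$. The second is at most $C(n-j+1)^{-\alpha}$, by (R.1) if $s=0$ and by (R.2) if $s>0$. This gives \eqref{rw1}, because
\begin{equation}\label{conv}
\sum_{j=0}^n(j+1)^{-3/2}(n-j+1)^{-\alpha}\le C(n+1)^{-\alpha}.
\end{equation}
On the event in \eqref{rw2} we have $e^{s(y+S_n)}\le e^{sh}e^{-s(\oS_n-S_n)}$ and $1\le e^{\beta(h-y-\oS_n)}$. So \eqref{rw2} follows from \eqref{rw1}. For \eqref{rw3}, condition on the first $j$ steps and apply \eqref{rw2} with $y=S_j$ and $\beta=1/2$. What remains is $\tE[e^{S_j/2};\oS_j\le h]$, which (R.2) bounds.
\end{proof}

\subsection{Return probabilities}

Set $r_n=\lambda^n(n+1)^{-\alpha}$, so that $u_n=m^nr_n$.

\begin{Proposition}\label{prop:return}
Under \emph{(H.1--4)}, for all $n\ge0$ and $x\in\dR$,
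\begin{equation}\label{return}
C^{-1}r_n\,\omega(x)\le Q^n\omega(x)\le Cr_n\,\omega(x)^{s/2},\qquad Q^n(\omega^s)(x)\le C\lambda^n .
\end{equation}
For every $f\in\cL$ and every $x$, the sequence $Q^nf(x)/r_n$ converges.
\end{Proposition}

\begin{proof}
\emph{Step 1: upper bounds.} They are trivial if $\gamma<0$ or $n=0$, so let $\gamma\ge0$. Take $X'$ with law $Q(x,\cdot)$, independent of the pairs. Then $Y_n:=Y_n(X')$ has law $Q^{n+1}(x,\cdot)$.

Given $B_1,\dots,B_n$, the variables $A_1,\dots,A_n,X'$ are independent. The $A_j$ have densities bounded by $C$, and $X'$ has a density bounded by $C\omega(x)$. The density of an independent sum is bounded by the bound for any one of its terms. So the conditional density of $Y_n$ is at most $C\min(e^{-\oS_n},\omega(x)e^{-S_n})$.

If $Y$ has a density bounded by $D$ and $0\le t<1$, then
\[
\dE\,\omega(Y)^t\le D\int_{|y|\le1/(2D)}|y|^{-t}dy=C_tD^t.
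\]
Therefore
\begin{equation}\label{cond}
\dE[\omega(Y_n)^t\mid B_1,\dots,B_n]\le C\min\big(e^{-\oS_n},\omega(x)e^{-S_n}\big)^t .
\end{equation}
Taking $t=s$ gives $Q^{n+1}(\omega^s)\le C\dE e^{-sS_n}=C\lambda^n$.

Now fix $t\in(s,1)$. The right side of \eqref{cond} is at most $Ce^{-(t-s/2)\oS_n}(\omega(x)e^{-S_n})^{s/2}$. Since $\omega\le\omega^t$, we get
\[
Q^{n+1}\omega(x)\le C\lambda^n\omega(x)^{s/2}\,\tE\big[e^{-(t-s)\oS_n-(s/2)(\oS_n-S_n)}\big],
\]
and \eqref{rw1} concludes.

\emph{Step 2: lower bound.} By (H.3),
\begin{equation}\label{Abound}
\dE\big[|\Pi_{j-1}A_j|\mid B_1,\dots,B_n\big]\le C(e^{S_{j-1}}+e^{S_j}).
\end{equation}
Let $\Sigma_n=\sum_{j=0}^ne^{S_j}$. The conditional Jensen inequality gives $Q^n\omega(x)\ge C^{-1}\omega(x)\,\dE[1/\Sigma_n]$. If $\gamma<0$, then $\Sigma_\infty<\infty$ a.s., and the bound follows. If $\gamma\ge0$, the Cauchy--Schwarz inequality gives
\[
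\dE[1/\Sigma_n]=\lambda^n\tE[e^{sS_n}/\Sigma_n]\ge\lambda^n\,\frac{\tE[e^{sS_n};\oS_n\le0]^2}{\tE[e^{sS_n}\Sigma_n;\oS_n\le0]} .
\]
The numerator is at least $C^{-1}(n+1)^{-2\alpha}$ by (R.1) or (R.2). The denominator is at most $C(n+1)^{-\alpha}$ by \eqref{rw3} and \eqref{conv}.

\emph{Step 3: convergence.} If $\gamma<0$, then $Y_n(x)$ converges a.s., which suffices. Let $\gamma\ge0$, and fix $h>0$ and $k\ge1$. For $n>2k$, let $Y_{n,k}$ be $Y_n$ with the terms $\Pi_{j-1}A_j$, $k<j\le n-k$, deleted. By \eqref{cond} and \eqref{rw1},
\[
\dE[|f(Y_n)|;\oS_n>h]\le C\lambda^n\tE\big[e^{-(t-s)\oS_n-s(\oS_n-S_n)};\oS_n>h\big]\le Ce^{-(t-s)h/2}r_n .
\]
By the Lipschitz property of $f$, \eqref{Abound} and \eqref{rw3},
\[
\dE\big[|f(Y_n)-f(Y_{n,k})|;\oS_n\le h\big]\le C_h\lambda^n\sum_{j=k}^{n-k}(j+1)^{-3/2}(n-j+1)^{-\alpha}\le C_h\big(k^{-1/2}+n^{-1/2}\big)r_n .
\]
We can let $k$ and then $h$ tend to infinity. It is therefore enough to prove, for fixed $h$ and $k$, the convergence of
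\begin{equation}\label{main}
n^\alpha\,\tE\big[e^{sS_n}f(Y_{n,k});\oS_n\le h\big].
\end{equation}

Write $Y_{n,k}=Y'+\Pi_{n-k}Y''$. Here $Y'$ depends on the first $k$ pairs, and $Y''$ on the last $k$ pairs and $X'$. Condition on these $2k$ pairs and on $X'$; their joint law does not depend on $n$. Let $S''$ and $\oS''$ be the endpoint and the maximum of the walk made of the last $k$ steps. Let $S'$ be the walk made of the $n'=n-2k$ middle steps, and let $\sigma$ be the sign of the product of the middle $B_j$. On $\{\oS_k\le h\}$, the conditional expectation in \eqref{main} equals
\[
\tE\big[g(S'_{n'},\sigma);\ \oS'_{n'}\le h-S_k\big],\qquad
g(z,\sigma)=e^{s(S_k+z+S'')}f(Y'+\sigma e^z\Pi_kY'')\,\mathbf 1_{\{S_k+z+\oS''\le h\}} .
\]
It vanishes on $\{\oS_k>h\}$.

Suppose $s=0$. Then $g(z,\sigma)\to f(Y')$ as $z\to-\infty$. By (R.2), the paths with $S'_{n'}$ above any fixed level contribute $O(n^{-3/2})$. So the conditional expectation, multiplied by $n^{1/2}$, converges by (R.1).

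Suppose $s>0$. Given the moduli of the middle $B_j$, their signs are independent. Thus the conditional mean of $\sigma$ is $\prod_j\chi(|B_j|)$, where $\chi(|B|)=\tE[\mathrm{sign}\,B\mid|B|]$. Since $B$ has a positive density, $\tE|\chi(|B|)|<1$. As $g$ is bounded, we may replace it by $\frac12(g(z,1)+g(z,-1))$ at an exponentially small cost. The conditional expectation, multiplied by $n^{3/2}$, then converges by (R.2).

In both cases, \eqref{rw2} with $0<\beta<1-s$ bounds $n^\alpha$ times the conditional expectation by $C_{h,k}\,e^{-\beta S_k+sS''}$. This is $\tE$-integrable, so \eqref{main} converges by dominated convergence.
\end{proof}

\subsection{Laws of large numbers for the R-BAR process}

\begin{Lemma}\label{lem:back}
If $\Lambda>1$, there is $K$ such that, a.s.\ on $\nE$, infinitely many generations contain an observed cell with $|X_k|\le K$.
\end{Lemma}

\begin{proof}
Let $\varphi_K(t)=\dE(|B|+|A|/K)^{-t}$. On $[0,1]$ these functions are lower semicontinuous and increase to $\varphi$ as $K\to\infty$, so their minima converge to $\lambda$. Also $\varphi_K(1)\to\infty$. Choose $K$ such that $m\min_{[0,1]}\varphi_K>1$ and $\varphi_K(1)>1$. By convexity, $t^{-1}\log\varphi_K(t)\ge\log\varphi_K(1)$ for $t\ge1$. Hence
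\[
\mu:=\inf_{t>0}t^{-1}\log(m\varphi_K(t))>0 .
\]

Give each observed daughter, with intercept $A'$ and slope $B'$ in \eqref{model}, the displacement $\log(|B'|+|A'|/K)$. This defines a supercritical branching random walk whose Laplace transform $m\varphi_K(t)$ is finite for $0\le t<1$. By the Hammersley--Kingman--Biggins theorem \cite[Theorem~1.3]{Shi}, its minimum at generation $n$, divided by $n$, tends to $-\mu$ a.s.\ on survival.

Apply this below any cell $k$ with infinitely many observed descendants. If this cell and all those descendants had $|X_j|>K$, then $\log|X_j/X_k|$ would be bounded above by the position of $j$ in the branching random walk. These positions are unbounded below, which is a contradiction. On $\nE$ every generation contains such a cell $k$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lln}]
If $\Lambda\le1$, then $\gamma>0$ and $\alpha=3/2$. By \eqref{return}, $\dE\sum_nZ_n(\omega)\le C\sum_n(n+1)^{-3/2}<\infty$. This is (ii).

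Let $\Lambda>1$ and $f\in\cL$. Put $g_j=m^jQ^jf$, so that $\dE[Z_nf\mid\cF_i]=Z_i(g_{n-i})$. By \eqref{return}, $g_j^2\le Cu_j^2\omega^s$. Given $\cF_{i-1}$, the families of different mothers are independent and have at most two members. Therefore
\[
\dE\big(Z_i(g_{n-i})-Z_{i-1}(g_{n-i+1})\big)^2\le2\,\dE Z_i(g_{n-i}^2)\le Cu_{n-i}^2\Lambda^i .
\]
Moreover
\begin{equation}\label{ratio}
u_{n-i}/u_n\le\Lambda^{-i}(i+1)^\alpha\quad(i\le n),\qquad u_{n-i}/u_n\to\Lambda^{-i}\quad(n\to\infty).
\end{equation}
Summing the orthogonal martingale increments gives, for $\ell\le n$,
\begin{equation}\label{var}
\dE\big(Z_n(f)-Z_\ell(g_{n-\ell})\big)^2\le Cu_n^2\sum_{i>\ell}\Lambda^{-i}(i+1)^3 .
\end{equation}
For fixed $\ell$, the sequence $Z_\ell(g_{n-\ell})/u_n$ is bounded and converges a.s., by Proposition~\ref{prop:return}. With \eqref{var}, this shows that $Z_n(f)/u_n$ is a Cauchy sequence in $L^2$.

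By \eqref{return} and \eqref{var}, $\dE_x\cZ(\omega)\ge C^{-1}\omega(x)$ and $\dE_x\cZ(\omega)^2\le C$. Hence $\dP_x(\cZ(\omega)>0)\ge\epsilon$ for some $\epsilon>0$ and all $|x|\le K$. If $k\in\dG_\ell^*$, then $\cZ(\omega)$ is at least $\Lambda^{-\ell}$ times the corresponding limit for the subtree of $k$. By Lemma~\ref{lem:back}, a.s.\ on $\nE$ we therefore have $\dP(\cZ(\omega)>0\mid\cF_\ell)\ge\epsilon$ for infinitely many $\ell$. L\'evy's zero--one law completes the proof.
\end{proof}

When $\Lambda>1$, it follows from \eqref{ratio} that for $f\in\cL$,
\begin{equation}\label{tree}
\frac1{u_n}\sT f(X_k)\longrightarrow\frac{\cZ(f)}{\Lambda-1}\quad\text{in }L^2 .
\end{equation}

\section{Martingales on the observed tree}\label{sec:mart}

Put $\kappa_{n,k}=\omega(X_k)/v_n+m^{-n}$. In all regimes, $v_n\le m^n$ and $\sum_{j<n}u_j\le Cv_n$. Together with \eqref{return}, this gives
\begin{equation}\label{kappa}
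\|\Phi_k\bs D_n^{-1}\|^2\le C\kappa_{n,k},\qquad \kappa_{n,k}\le\frac2{v_n},\qquad \dE\sT\kappa_{n,k}(1+|N_k|^4)\le C .
\end{equation}

\subsection{Design matrices}

Let $F(x,\xi,N)$ be a symmetric $5\times5$ matrix, and let $\overline F(x)=\dE F(x,\xi_1,N_1)$. We call $F$ \emph{admissible} if the following three conditions hold.
\begin{itemize}
\item $\|F\|\le C(1+|N|^4)$.
\item $\overline F(x)\ge C^{-1}\bs I_5$ for all $x$.
\item $\Phi^t\overline F\Phi$ is a $C^1$ function of $\arctan x$ on $[-\pi/2,\pi/2]$, and its $\times\times$ block takes the same value at both ends.
\end{itemize}
Define
\[
\bs T_n(F)=\bs D_n^{-1}\sT\Phi_k^tF(X_k,\xi_k,N_k)\Phi_k\,\bs D_n^{-1}.
\]

\begin{Lemma}\label{lem:design}
Let $F$ be admissible. If $\Lambda>1$, then $\bs T_n(F)$ and $\bs T_n(\overline F)$ converge in probability to the same limit, which is a.s.\ positive definite on $\nE$. If $\Lambda\le1$, this is true of their $\times\times$ blocks; in addition $\bs T_n^{+\times}(F)\to0$, and $\bs T_n^{++}(F)$ converges a.s.
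\end{Lemma}

\begin{proof}
Let $\Lambda>1$. The difference $\bs T_n(F)-\bs T_n(\overline F)$ is a sum of martingale differences. Split $F$ according to whether $|N|\le r$ or $|N|>r$, and centre each part. By \eqref{kappa}, the first part contributes a second moment at most $C_r/v_n$. The second contributes a first moment at most $C\dE[1+|N_1|^4;|N_1|>r]$. So the difference tends to $0$ in probability.

The $++$ and $+\times$ entries of $\Phi^t\overline F\Phi$ belong to $\cL$. Each $\times\times$ entry is a constant plus an element of $\cL$. The ratio $u_n/m^n$ equals $1$ if $\gamma<0$, and tends to $0$ otherwise. Hence $\bs T_n(\overline F)$ converges, by \eqref{tree} and the convergence of $|\dT^*_{n-1}|/m^n$.

We turn to positivity. For $z=(z^+,z^\times)\in\dR^{11}$, let $g_z(y)=|\Phi(y)z|^2$. This function vanishes identically on $[-1,1]$ only if $z=0$. So the lower bound in \eqref{dens} gives
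\[
Qg_z(x)\ge C^{-1}\omega(x)|z|^2.
\]
Next, $g_z(y)\ge C^{-1}\min(1,y^4)|z^\times|^2-C\omega(y)^2|z^+|^2$. So the upper bound in \eqref{dens} gives
\[
Qg_z(x)\ge C^{-1}|z^\times|^2-C\omega(x)|z^+|^2.
\]
Adding a large multiple of the first inequality to the second, we obtain
\[
Q(\Phi^t\Phi)(x)\ge C^{-1}\mathrm{diag}(\omega(x)\bs I_7,\bs I_4).
\]
By \eqref{kappa} and the conditional independence of families, $\bs D_n^{-1}Z_{n-1}(\Phi^t\Phi)\bs D_n^{-1}$ differs from its conditional mean given $\cF_{n-2}$ by $o_P(1)$. Consequently
\[
\bs T_n(\overline F)\ge C^{-1}\mathrm{diag}\Big(\frac{Z_{n-2}(\omega)}{v_n}\bs I_7,\ \frac{|\dG^*_{n-2}|}{m^n}\bs I_4\Big)-o_P(1).
\]
The diagonal terms have positive limits on $\nE$, by Theorem~\ref{th:lln}(i) and because $W>0$.

Now let $\Lambda\le1$. Then $v_n=1$, and $\sum_{k\in\dT^*}\omega(X_k)(1+|N_k|^4)<\infty$ a.s.\ by Theorem~\ref{th:lln}(ii). This gives the claims on the $++$ and $+\times$ blocks. For the $\times\times$ block, the truncation argument applies with $m^{-n}$ in place of $\kappa_{n,k}$. The limit is $W/(m-1)$ times the value of $(\Phi^t\overline F\Phi)^{\times\times}$ at infinity. That value is positive definite, since the multiplicative columns of $\Phi(\infty)$ are linearly independent.
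\end{proof}

\subsection{A central limit theorem with two rates}

\begin{Proposition}\label{prop:clt}
Let $U(x,\xi,N)\in\dR^5$ satisfy $\dE U(x,\xi_1,N_1)=0$ for all $x$, and suppose that $UU^t$ is admissible. Put
\[
\bs M_n=\sT\Phi_k^tU(X_k,\xi_k,N_k),\qquad \bs G=\lim_n\bs T_n(UU^t).
\]
Then $\bs D_n^{-1}\bs M_n$ is bounded in $L^2$. If $\Lambda>1$, it converges stably to $\bs G^{1/2}\zeta$. If $\Lambda\le1$, then $m^{-n/2}\bs M_n^\times$ converges stably to $(\bs G^{\times\times})^{1/2}\zeta$.
\end{Proposition}

\begin{proof}
The terms $\delta_k\bs D_n^{-1}\Phi_k^tU(X_k,\xi_k,N_k)$, $1\le k<2^n$, are martingale differences for $(\mathcal G_k)$. Their squared norms are at most $C\delta_k\kappa_{n,k}(1+|N_k|^4)$, which gives the $L^2$ bound.

Let $\Lambda>1$. The sum of the conditional covariances is $\bs T_n(\overline{UU^t})$, which tends to $\bs G$ in probability. The conditional Lindeberg sum at level $\epsilon$ is at most
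\[
C\Big(\sT\kappa_{n,k}\Big)\,\dE\big[1+|N_1|^4;\ C(1+|N_1|^4)>\epsilon^2v_n\big],
\]
which tends to $0$ in probability. The filtration does not depend on $n$. Under these three conditions, \cite[Corollary~3.1]{HH} and the Cram\'er--Wold device give stable convergence. For $\Lambda\le1$, apply the same argument to the multiplicative coordinates, with $m^{-n}$ and $m^n$ in place of $\kappa_{n,k}$ and $v_n$.
\end{proof}

\section{Asymptotic normality}\label{sec:clt}

We work under $\dP_{\nE}$. Both stable convergence and convergence in probability pass from $\dP$ to this measure.

\begin{proof}[Proof of Theorem~\ref{th:clt}]
\emph{Step 1: admissibility.} The matrix $\bs E_k$ is admissible, because its mean is constant, diagonal and at least $p_{01}\bs I_5$, and $p_{01}>0$ by (H.4).

Write $\bs R_k=U(X_k,\xi_k,N_k)$. With $\psi=\arctan x$, we have $e_k^i=\veps_{2k+i}\cos\psi+\eta_{2k+i}\sin\psi$. Thus $|U|\le C(1+|N|^2)$, and $\Phi^t\overline{UU^t}\Phi$ is a trigonometric polynomial in $\psi$. When $\xi_k=(1,1)$, the vector $U$ consists of the five centred monomials of degree one and two in $(e_k^0,e_k^1)$. This pair has a density for every $\psi$, so the covariance of these monomials is nonsingular. By continuity, $\overline{UU^t}\ge C^{-1}\bs I_5$. At both ends $\psi=\pm\pi/2$, the multiplicative part of $\Phi^tU$ equals
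\begin{equation}\label{infty}
\Big(\xi^0\eta_2,\ \xi^1\eta_3,\ \xi^0(\eta_2^2-\sigma_\eta^2)+\xi^1(\eta_3^2-\sigma_\eta^2),\ \xi^0\xi^1(\eta_2\eta_3-\rho_\eta)\Big).
\end{equation}
So $UU^t$ is admissible.

By Lemma~\ref{lem:design}, $\bs D_n^{-1}\bs S_n\bs D_n^{-1}$ converges in probability to a matrix $\bs S$, which is positive definite if $\Lambda>1$. If $\Lambda\le1$, then $\bs S^{+\times}=0$, and $\bs S$ is again positive definite. To see this, note that on $\nE$ infinitely many observed cells have two observed daughters, and that their traits are a.s.\ distinct. Two such cells already make $\bs S_n^{++}$ positive definite, and $\bs S_n^{++}$ increases with $n$.

\emph{Step 2: the effect of the fitted residuals.} Let $\bs M_n=\sum_k\Phi_k^t\bs R_k$, where all sums run over $\dT^*_{n-1}$. Then
\begin{equation}\label{normal}
\bs S_n(\wh\vt_n-\vt)=\bs M_n+\bs P_n,\qquad \bs P_n=\sum_k\Phi_k^t(\wh{\bs y}_k-\bs y_k).
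\end{equation}
The coordinates of $\bs P_n$ corresponding to $(a,b,c,d)$ vanish, and $\bs S_n$ does not couple them with the others. So the vector $\tau_n$ of these four coordinates of $\bs D_n(\wh\vt_n-\vt)$ is $O_P(1)$.

The normalized fitted residuals are $e_k^i-w_k^i$. Here $w_k^i$ is linear in $\tau_n$, with coefficients that are functions of $X_k$ bounded by $C\kappa_{n,k}^{1/2}$. Up to the factor $\bs E_k$, the last three coordinates of $\wh{\bs y}_k-\bs y_k$ are
\[
-e_k^iw_k^j-e_k^jw_k^i+w_k^iw_k^j,\qquad 0\le i\le j\le1.
\]
The quadratic terms contribute at most $C|\tau_n|^2\sum_k\kappa_{n,k}=O_P(1)$ to $\bs P_n$. The other terms contribute products of a coordinate of $\tau_n$ with a sum $\sum_kg_n(X_k,\xi_k)e_k^i$, where $g_n(X_k,\xi_k)^2\le C\kappa_{n,k}$. These are martingale sums, bounded in $L^2$ by \eqref{kappa}. Hence $\bs P_n=O_P(1)$.

If $\Lambda>1$, then \eqref{normal} and Proposition~\ref{prop:clt} show that $\bs D_n(\wh\vt_n-\vt)$ converges stably to $\bs S^{-1}\bs G^{1/2}\zeta$. If $\Lambda\le1$, they show that $\bs D_n(\wh\vt_n-\vt)=O_P(1)$. In that case, because $\bs S^{+\times}=0$, the multiplicative part converges stably to $(\bs S^{\times\times})^{-1}(\bs G^{\times\times})^{1/2}\zeta$.

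\emph{Step 3: the variance estimator.} By Step 2, $|\Phi_k(\wh\vt_n-\vt)|\le O_P(1)\kappa_{n,k}^{1/2}$, with a factor $O_P(1)$ that does not depend on $k$. Since $\kappa_{n,k}\le2$, it follows that
\[
\|\wh{\bs R}_k\wh{\bs R}_k^t-\bs R_k\bs R_k^t\|\le O_P(1)\,\kappa_{n,k}^{1/2}(1+|N_k|^4).
\]
By \eqref{kappa}, the matrix $\bs D_n^{-1}\sum_k\Phi_k^t\wh{\bs R}_k\wh{\bs R}_k^t\Phi_k\bs D_n^{-1}$ differs from $\bs T_n(UU^t)$ by $O_P(v_n^{-1/2})$. For the $\times\times$ block, the Cauchy--Schwarz inequality bounds the difference by
\[
O_P(1)\,m^{-n}\Big(\sum_k\kappa_{n,k}(1+|N_k|^4)\Big)^{1/2}\Big(\sum_k(1+|N_k|^4)\Big)^{1/2}=O_P(m^{-n/2}).
\]
If $\Lambda>1$, we conclude that $\bs D_n\wh{\bs V}_n\bs D_n\to\bs V=\bs S^{-1}\bs G\bs S^{-1}$. If $\Lambda\le1$, we use $\bs S^{+\times}=0$ again and obtain $m^n\wh{\bs V}_n^{\times\times}\to(\bs S^{\times\times})^{-1}\bs G^{\times\times}(\bs S^{\times\times})^{-1}$. Together with Step 2, this proves (i) and (ii).

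\emph{Step 4: Wald statistics.} For $\Lambda\le1$, (iii) follows at once from (ii). Let $\Lambda>1$, and let $\bs L_n$ be a matrix whose rows form an orthonormal basis of the row space of $\bs L\bs D_n^{-1}$. The statistic is unchanged if $\bs L$, $\wh\vt_n-\vt$ and $\wh{\bs V}_n$ are replaced by $\bs L_n$, $\bs D_n(\wh\vt_n-\vt)$ and $\bs D_n\wh{\bs V}_n\bs D_n$. Every subsequence has a further subsequence along which $\bs L_n$ converges to a matrix of rank $q$. Along it the limit law is $\chi_q^2$, by (i).
\end{proof}

When $\gamma\ge0$, the $+\times$ blocks vanish in the limit, and the $\times\times$ blocks can be read off at infinity, as in \eqref{infty}. For example, $|\dT^*_{n-1}|^{1/2}(\wh b_n-b)$ converges in law under $\dP_{\nE}$ to $\mathcal N(0,\sigma_\eta^2/(p_{01}+p_0))$.

\section{Optimality}\label{sec:opt}

\subsection{Equivalence of laws}

We use the criterion of Kabanov, Liptser and Shiryaev \cite[Chapter~VII, \S6]{Shy}. Let $\dP$ and $\dP'$ be two laws of a sequence whose successive conditional distributions are equivalent. If the sum of the squared Hellinger distances between these conditional distributions is finite $\dP'$-a.s., then $\dP'\ll\dP$.

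\begin{proof}[Proof of Theorem~\ref{th:equiv}]
Given $X_k=x$, the pair of daughters has the law of $\bs A+\bs Bx$. This law has a positive density in both models. For $x\ne0$, the vector $(\bs A,\bs B+\bs A/x)$ has density $p(y,z-y/x)$, and
\[
\int\Big(\sqrt{p(y,z-y/x)}-\sqrt{p(y,z)}\Big)^2dy\,dz\le\frac1{x^2}\int|y|^2\,|\nabla_z\sqrt p\,|^2\,dy\,dz\le\frac C{x^2}
\]
by (H.5). Taking images of measures does not increase the Hellinger distance. So the laws of $\bs A+\bs Bx$ and $\bs Bx$ are at distance at most $C/|x|$. The law of $\bs Bx$ is the same in both models, and Hellinger distances are bounded. The two transition laws at $x$ are therefore at distance at most $C\omega(x)$.

Reveal $X_1$ first. Then, for $k=1,2,\dots$, reveal $\xi_k$ and the observed daughters of $k$ if $\delta_k=1$, and nothing otherwise. The conditional laws at step $k$ are equivalent, with squared Hellinger distance at most $C\delta_k\omega(X_k)^2$. The two models have the same $\Lambda\le1$. By Theorem~\ref{th:lln}(ii), these distances are a.s.\ summable under each of them. The criterion gives absolute continuity in both directions.
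\end{proof}

\subsection{Efficiency for Gaussian noise}

\begin{proof}[Proof of Theorem~\ref{th:lamn}]
The law of the $\xi_k$ does not depend on $\vt$, so conditioning on $\nE$ leaves likelihood ratios unchanged. For $z\in\dR^5$, consider the bivariate Gaussian law with mean and covariance listed in $z$. Let $l_k(z)$ be the log-density, under this law, of the observed coordinates of $(X_{2k},X_{2k+1})/\langle X_k\rangle$. Up to a term free of $\vt$,
\[
\ell_n(\vt)=\sT l_k(\Phi_k\vt).
\]
The covariance matrix listed in $\Phi(x)\vt$ is that of $(\veps_2,\veps_3)\cos\psi+(\eta_2,\eta_3)\sin\psi$. It stays in a compact set of positive definite matrices. So the first three derivatives of $l_k$ are bounded by $C(1+|N_k|^2)$ in a ball of fixed radius around $\Phi_k\vt$.

Let $U=\nabla l_k(\Phi_k\vt)$ and $F=-\nabla^2l_k(\Phi_k\vt)$. Then $U$ is centred, and $\overline F=\overline{UU^t}$ is the Gaussian Fisher information averaged over $\xi_k$. This matrix is smooth in $\psi$ and at least $C^{-1}\bs I_5$. It does not depend on the mean, and it does not couple the mean with the covariance. So $(\Phi^t\overline F\Phi)^{\times\times}$ has the same value at $\psi=\pm\pi/2$. Thus $F$ and $UU^t$ are admissible.

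Let $\Lambda>1$. Lemma~\ref{lem:design} and Proposition~\ref{prop:clt} give $\bs T_n(F)\to\bs J$ in probability and $\Delta_n\to\bs J^{1/2}\zeta$ stably, with $\bs J$ positive definite on $\nE$. For bounded $\bs h$, the bound on third derivatives and \eqref{kappa} yield
\[
\big\|\bs D_n^{-1}\nabla^2\ell_n(\vt+\bs D_n^{-1}\bs h)\bs D_n^{-1}+\bs T_n(F)\big\|\le C\sT\kappa_{n,k}^{3/2}(1+|N_k|^2)=O_P(v_n^{-1/2}).
\]
Integrating twice gives \eqref{lamn}. Integrating once gives
\[
\bs D_n^{-1}\nabla\ell_n(\vt+\bs D_n^{-1}\bs h)=\Delta_n-\bs J\bs h+o_P(1),
\]
uniformly on bounded sets. Take $\bs h=\bs D_n(\wh\vt_n-\vt)$, which is $O_P(1)$. Then
\[
\bs D_n(\widetilde\vt_n-\vt)=\bs h+\bs J^{-1}(\Delta_n-\bs J\bs h)+o_P(1)=\bs J^{-1}\Delta_n+o_P(1).
\]
If $\Lambda\le1$, the proof of \eqref{lamn} applies to the multiplicative coordinates, with $m^{-n}$ in place of $\kappa_{n,k}$.
\end{proof}

\section{An example}\label{sec:ex}

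Take a fully observed tree, Gaussian noise and $b=d=0$. Then
\[
\Lambda=\frac2{\sqrt\pi}\,\min_{0\le t<1}\,(\sqrt2\,\sigma_\eta)^{-t}\,\Gamma\Big(\frac{1-t}2\Big).
\]
The condition $\dE B^{16}<1$ of \cite{SGM} holds only up to $\sigma_\eta\approx0.40$. The Lyapunov exponent changes sign at $\sigma_\eta\approx1.89$, beyond which a typical lineage explodes. Yet all eleven parameters remain estimable, with valid confidence regions, up to $\sigma_\eta\approx11.0$, where $\Lambda=1$. From that value on, only $(b,d,\sigma_\eta^2,\rho_\eta)$ can be recovered.

Two limitations should be noted. Assumption (H.3) excludes deterministic or discrete slopes, so our results do not cover a test of $\sigma_\eta^2=0$. Also, our limit theorems hold in probability or in law, and we do not prove almost sure versions.

\end{document}
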